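\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Kt}{\widetilde{\mathcal{K}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
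\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\infty}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}

\begin{document}
\title[Piecewise monotone maps with a hole]{Survivor sets, bifurcation sets and local dimension for piecewise monotone maps with a hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a piecewise monotone interval map and a hole that grows with a parameter $t$, let $K(t)$ be the survivor set and let $\EE$ be the bifurcation set of $t\mapsto K(t)$. For the $\beta$-transformation with the hole $[0,t)$, Allaart and Kong proved that $\dim_H(\EE\cap[t,1])=\dim_H K(t)$. We prove the finer identity
\[
\dim_H\big(\EE\cap[t,u)\big)=\dim_H\big(K(t)\setminus K(u)\big)\qquad\forall\,t<u
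\]
for every piecewise $C^1$ expanding map, and for holes made of finitely many intervals in any position. Maps of Gauss type and maps with neutral fixed points are included. Without any assumption of expansion or bounded distortion, the identity remains true once the points lost at countably many exceptional parameters are removed, and examples show that this removal is needed.

For every $\beta$-transformation we then compute the dimension of the bifurcation set in every interval from the smallest positive zero of an explicit power series. This gives its left and right local dimension at every point, which Allaart and Kong left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix $\beta>1$, and let $T_\beta(x):=\beta x \bmod 1$ act on $[0,1)$. Removing the hole $[0,t)$ leaves the \emph{survivor set}
\[
K_\beta(t):=\{x\in[0,1):T_\beta^n(x)\ge t\ \forall n\ge0\},
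\]
which shrinks as $t$ grows. The parameters at which it changes make up the \emph{bifurcation set} $\EE_\beta:=\{t:K_\beta(t')\ne K_\beta(t)\ \forall t'>t\}$. The two sets are linked by the identity
\begin{equation}\label{eq:AK}
\dim_H\big(\EE_\beta\cap[t,1]\big)=\dim_H K_\beta(t)\qquad\forall\,t\in(0,1).
\end{equation}
It is due to Urba\'nski \cite{U} for $\beta=2$. Kalle, Kong, Langeveld and Li \cite{KKLL} conjectured it for $\beta\in(1,2]$, Baker and Kong \cite{BK} confirmed it for multinacci numbers, and Allaart and Kong \cite[Theorem 1.1]{AK} established it for all $\beta>1$.

Identities of the same kind were obtained by Tiozzo \cite{T} for external angles of real quadratic polynomials, and by Carminati and Tiozzo \cite{CT} for the Gauss map with a hole at $0$. For the Gauss map with a hole at $1$, Liu and Liao \cite{LL} recently showed that the whole bifurcation set has dimension one. Each of these proofs uses the combinatorics of one particular system. The proof in \cite{AK}, for instance, divides the bases into renormalization types and studies the transitivity of the survivor set for each type.

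Moreover, \eqref{eq:AK} determines the dimension of $\EE_\beta\cap[t,u)$ when $\dim_H K_\beta(u)<\dim_H K_\beta(t)$, but gives only an upper bound inside a plateau of $t\mapsto\dim_H K_\beta(t)$. For almost every $\beta$ the plateaus carry a part of $\EE_\beta$ of positive dimension \cite[Theorem 1.2]{AK}. The local dimension of $\EE_\beta$ there, and its left local dimension in general, are left open after Theorem 1.3 of \cite{AK}.

In this article we prove a version of \eqref{eq:AK} for every parameter interval, and for general maps and holes. We call a function \emph{regular} on an open interval if it is strictly monotone there and bi-Lipschitz on compact subintervals. Any $C^1$ function with non-vanishing derivative is regular. Finite sets count as countable.

\begin{definition}\label{def:pm}
Let $X$ be a bounded interval. A map $T:X\to X$ is \emph{piecewise monotone} if there is a countable family $\ZZ$ of disjoint open subintervals, covering all but countably many points of $X$, such that $T$ is regular on each $Z\in\ZZ$ and the family of images $\{T(Z):Z\in\ZZ\}$ is finite.

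Such a map is \emph{expanding} if it is $C^1$ on each $Z\in\ZZ$ and the following hold.
\begin{enumerate}
\item[(E1)] There are $\kappa\in(0,1]$ and $\lambda>1$ such that $|(T^n)'(x)|\ge\kappa\lambda^n$ whenever $x,\dots,T^{n-1}x\in\bigcup\ZZ$.
\item[(E2)] There is a bounded non-decreasing function $\omega$ with $\omega(0+)=0$ such that, whenever $x$ and $y$ lie in the same $Z\in\ZZ$, we have $\log|T'(x)/T'(y)|\le\omega(|Tx-Ty|)$.
\end{enumerate}
\end{definition}

If there are finitely many branches, each $C^1$ up to its endpoints, then (E1) is the only condition to check. So the maps $\pm\beta x+\gamma \bmod 1$, tent maps of slope greater than one, and expanding Lorenz maps with such branches are all included. With infinitely many branches we get a variant of the class studied by Zweim\"uller \cite{Z}, which contains the Gauss and L\"uroth maps. We assume neither transitivity nor a Markov property.

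\begin{definition}
A \emph{hole function} is a bounded function $f:X\to\R$ that is regular on each of finitely many disjoint open intervals covering all but finitely many points of $X$. The hole with parameter $t$ is $\{f<t\}$. We put
\[
\mu(x):=\inf_{n\ge0}f(T^nx),\qquad K(t):=\{x\in X:\mu(x)\ge t\},
\]
and $\EE:=\{t\in\R:K(t')\ne K(t)\ \forall t'>t\}$.
\end{definition}

On $X=[0,1)$, the choice $f(x)=x$ gives the hole $[0,t)$, and $f(x)=\min_{i\le k}|x-z_i|$ gives $k$ intervals of radius $t$ with arbitrary centres. Taking $f(x)=x$ for $x>a$ and $f(x)=x+1$ for $x\le a$ gives the holes $(a,t)$, $t\le 1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $T$ be an expanding piecewise monotone map and $f$ a hole function. Then
\begin{equation}\label{eq:main}
\dim_H\big(\EE\cap[t,u)\big)=\dim_H\big(K(t)\setminus K(u)\big)\qquad\forall\,t<u\le\f.
\end{equation}
In particular, $\dim_H(\EE\cap[t,\f))=\dim_H K(t)$ for every $t$.
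\end{theorem}

The case $T=T_\beta$, $f(x)=x$, $u=\f$ is \eqref{eq:AK}, which we do not use in the proof. The Gauss map with $f(x)=-x$ gives the corresponding identity in the setting of \cite{LL}. Since infinitely many branches are allowed, we can also treat intermittent maps such as $x+x^{1+\gamma} \bmod 1$, $\gamma>0$.

\begin{corollary}\label{cor:neutral}
Let $T$ be piecewise monotone with $\ZZ$ finite. Suppose each $T|_Z$ extends to a $C^1$ map on $\overline Z$ whose derivative has bounded variation and has modulus greater than $1$, except at finitely many fixed points of the extension, where it equals $1$. Then \eqref{eq:main} holds for every hole function.
\end{corollary}

One would like to drop the hypothesis of expansion altogether. This is impossible: \eqref{eq:main} fails for irrational rotations, and even for a map with two full branches whose difference quotients are as close to $2$ as we wish (Section \ref{sec:examples}). However, $K(t)\setminus K(u)$ is the union of the level sets $\{\mu=c\}$ over $c\in[t,u)$, and only countably many of these can cause a failure. Below, $\dim_P$ denotes packing dimension.

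\begin{theorem}\label{thm:general}
Let $T$ be any piecewise monotone map and $f$ a hole function. There is a countable set $C\subset\R$ such that, for every open set $I\subseteq\R$,
\[
\dim_H(\EE\cap I)=\dim_H\{x\in X:\mu(x)\in I\setminus C\}.
\]
The same holds with $\dim_P$ in place of $\dim_H$.
\end{theorem}

Here $T$ may have critical points, unbounded derivative, attracting cycles or wandering intervals. We do not determine the smallest possible set $C$ for such maps.

\medskip
We now return to $T_\beta$ and evaluate \eqref{eq:main}. Sequences over $\{0,\dots,\lceil\beta\rceil-1\}$ are ordered lexicographically, $\si$ is the shift, and $\pi_\beta(\x):=\sum_{k\ge1}x_k\beta^{-k}$. Write $b(t,\beta)$ for the greedy expansion of $t$ and $\al=\al_1\al_2\dots$ for the quasi-greedy expansion of $1$. The symbolic survivor set is
\[
\Kt_\beta(t):=\{\x:b(t,\beta)\lle\si^n(\x)\lle\al\ \forall n\ge0\}.
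\]
When it is non-empty, let $\ba=(a_k)$ and $\bb=(b_k)$ be its smallest and largest elements, and put
\[
\Delta_t(z):=1-\sum_{k\ge1}(b_k-a_k)z^k .
\]
If $t\in\EE_\beta$, then $\ba=b(t,\beta)$ by \cite[Lemma 3.1]{AK}. In all cases $\bb$ is given explicitly by Lemma \ref{lem:max} below. For a power series $\Psi$ converging in the unit disc with $\Psi(0)=1$, define $s(\Psi)$ by requiring that $\beta^{-s(\Psi)}$ be the smallest zero of $\Psi$ in $(0,1)$. If there is no such zero, set $s(\Psi):=0$.

For a word $\w$, let $\w^{\pm}$ be the result of adding $\pm1$ to its last digit. A word $\w=w_1\dots w_n\neq0$ is \emph{Lyndon} if $w_{i+1}\dots w_n\succ w_1\dots w_{n-i}$ for $0<i<n$. It is \emph{$\beta$-Lyndon} if, in addition, every shift of $\w^\f$ is $\prec\al$. To such a word Allaart and Kong attach an \emph{extended $\beta$-Lyndon interval}, or EBLI, $I_\w=[l_\w,r_\w]$, where $r_\w:=\pi_\beta(\w^\f)$. We recall its left endpoint, and at the same time define a function $\eta_\w$ on $I_\w$.

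\begin{enumerate}[(a)]
\item If $\si^k(\al)\succ\w^\f$ for all $k$, then $l_\w:=\pi_\beta(\w0^\f)$, and we put $\eta_\w:=0$.
\item Otherwise, let $m\ge1$ be least with $\si^m(\al)\lle\w^\f$. Minimality forces $\al_m>0$. Set $\bv:=\al_1\dots\al_m^-$ and $l_\w:=\pi_\beta(\w^-\bv^\f)$. Writing $\w^\f=(p_k)$ and $\bv^\f=(q_k)$, we put
\[
\Delta_\w(z):=1-\sum_{k\ge1}(q_k-p_k)z^k,\qquad \eta_\w(t):=s\big(\Delta_t/\Delta_\w\big)\quad(t\in I_\w).
\]
\end{enumerate}
The quotient in (b) is a power series with bounded integer coefficients; see \eqref{eq:factor}.

\begin{theorem}\label{thm:beta}
Let $\beta>1$ and $0\le t<u\le1$.
\begin{enumerate}[{\rm(i)}]
\item If no EBLI contains $[t,u]$, then $\dim_H(\EE_\beta\cap[t,u))=\dim_H K_\beta(t)$.
\item Otherwise, finitely many EBLIs contain $[t,u]$. If $I_\w$ is the one with the smallest right endpoint, then $\dim_H(\EE_\beta\cap[t,u))=\eta_\w(t)$.
\end{enumerate}
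\end{theorem}

\begin{corollary}\label{cor:local}
For every $\beta>1$ and $t\in(0,1)$,
\begin{align*}
\lim_{\ep\searrow0}\dim_H\big(\EE_\beta\cap(t,t+\ep)\big)&=\inf\big(\{\dim_H K_\beta(t)\}\cup\{\eta_\w(t):l_\w\le t<r_\w\}\big),\\
\lim_{\ep\searrow0}\dim_H\big(\EE_\beta\cap(t-\ep,t)\big)&=\inf\big(\{\dim_H K_\beta(t)\}\cup\{\eta_\w(t):l_\w<t\le r_\w\}\big).
\end{align*}
If infinitely many words $\w$ occur in one of these infima, then that infimum is $0$.
\end{corollary}

Example \ref{ex:two-sides} gives a point at which the two limits are positive and different.

\subsection{Connection with Markov spectra}
Up to a countable set, $\EE$ is the range of $\mu$, so it is a one-sided dynamical Markov spectrum. For the classical spectrum, and for generic conservative horseshoes with generic functions, the dimension in a half-line was related to that of a survivor set by Moreira \cite{M} and by Cerqueira, Matheus and Moreira \cite{CMM}. Theorem \ref{thm:main} is a one-dimensional counterpart which needs no genericity and applies to all intervals.

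The device of prefixing a block to force the position of an extremum appears in those papers and in \cite{BK,AK}. We apply it inside Hofbauer's Markov diagram \cite{H}, which Raith \cite{R} used to compute dimensions of invariant sets. The new point is to give each vertex of the diagram its own threshold, above which a prefix is always available. As a result, we never need to know whether the survivor set is transitive.

\subsection{Connection with renormalization of Lorenz maps}
The words $\w$ and $\bv$ in (b) describe a renormalization in the sense of Glendinning and Sparrow \cite{GS}. Ding \cite{D} related renormalizations to completely invariant closed sets, and Lemma \ref{lem:locate} is in that spirit. Sun and Li \cite{SL} used renormalizations to describe entropy plateaus.

The series $\Delta_t$ is a kneading determinant. The formula $\dim_H K_\beta(t)=s(\Delta_t)$ and the factorization of such determinants under renormalization belong to kneading theory; see \cite{MT,GH,BSV,KLX}. What Theorem \ref{thm:beta} adds is that the factor $\Delta_t/\Delta_\w$ measures the bifurcation set. For univoque bases, the analogous problem of finding the dimension in every interval was solved in \cite{AK2}.

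\subsection{Organization of the paper}
Section \ref{sec:prelim} sets up the Markov diagram, and Section \ref{sec:char} describes $\EE$ in terms of the points where the infimum $\mu$ is attained. Section \ref{sec:key} reduces Theorems \ref{thm:main} and \ref{thm:general} to two propositions, which are proved in Sections \ref{sec:arbitrary} and \ref{sec:expanding}. Section \ref{sec:EBLI} studies EBLIs, and Section \ref{sec:other} completes the remaining proofs. The counterexamples are in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:expanding}, $T$ is piecewise monotone and $f$ is a hole function. After cutting at finitely many points, we may assume that each $Z\in\ZZ$ lies in one of the intervals on which $f$ is regular. This preserves all conditions of Definition \ref{def:pm}. Note that the level sets of $f$ are finite.

We write $\dim$ for either $\dim_H$ or $\dim_P$, with $\dim\emptyset=0$. For $A\subseteq X$ let $\OO(A):=\bigcup_{i,j\ge0}T^{-i}(T^jA)$ be its grand orbit. Apart from a countable set, $X$ is a countable union of intervals on which $T$ and $f$ are bi-Lipschitz. Hence
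\begin{equation}\label{eq:invariance}
\dim f(A)=\dim A=\dim\OO(A),
\end{equation}
and $\OO(A)$ is countable if $A$ is. In particular, $N:=\partial X\cup\OO(X\setminus\bigcup\ZZ)$ is countable.

\begin{lemma}\label{lem:limit}
Suppose $y_k\in K(t)$, $y_k\to y$ and $f(y_k)\to c$. Then $c$ is one of the numbers $f(y)$, $f(y-)$, $f(y+)$. If $y\notin N$, then $y\in K(t)$ and $f(y)=c$.
\end{lemma}

\begin{proof}
The one-sided limits exist because $f$ is bounded and piecewise monotone. If $y\notin N$, then every $f\circ T^n$ is continuous at $y$.
\end{proof}

\subsection{Cylinders and inverse branches}
Fix $t\in\R$. All objects defined in the rest of this section depend on $t$.

Let $\ZZ_t$ consist of the non-empty intervals $Z\cap\{f>t\}$ with $Z\in\ZZ$. All but finitely many of them belong to $\ZZ$, so they too have finitely many images. Let $K^\circ$ be the set of points whose orbit stays in $\bigcup\ZZ_t$. Then $K^\circ\subseteq K(t)$, and $K(t)\setminus K^\circ$ lies in the countable set $N\cup\OO(f^{-1}(t))$.

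For a word $w=Z_0\dots Z_{n-1}$ over $\ZZ_t$, $n\ge1$, the \emph{cylinder} $[w]:=\bigcap_{j<n}T^{-j}Z_j$ is either empty or an open interval on which $T^n$ is regular. Let $\DD$ be the countable family of non-empty intervals $T^n[w]$. These are the vertices of the Markov diagram.

If $D\in\DD$ and $T^n[w]\supseteq D$, we call the restriction $g$ of $(T^n|_{[w]})^{-1}$ to $D$ an \emph{inverse branch on $D$}, with word $w$ and length $n$. It maps $D\cap K^\circ$ into $K^\circ$. Distinct inverse branches on $D$ of the same length have disjoint images. The \emph{threshold} of $D$ is
\[
c(D):=\inf\Big\{\sup_{g(D)}f:\ g\text{ is an inverse branch on }D\Big\}.
\]

A point $x\in K^\circ$ has an \emph{itinerary} $Z_0Z_1\dots$, defined by $T^jx\in Z_j\in\ZZ_t$. Put $P_n(x):=[Z_0\dots Z_{n-1}]$ and $D_n(x):=T^nP_n(x)$. Then
\begin{equation}\label{eq:diagram}
D_{n+k}(x)=T^k\big(D_n(x)\cap P_k(T^nx)\big).
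\end{equation}
Let $R_D$ be the set of $x\in K^\circ$ such that $D_n(x)=D$ for infinitely many $n$. A point of $K^\circ$ that lies in no $R_D$ is \emph{transient}.

\subsection{Itineraries of transient points}
The next lemma is a standard feature of Markov diagrams (cf.\ \cite{H}).

\begin{lemma}\label{lem:transient}
There is a finite set $\cB$ of finite or infinite words with the following property. If $x$ is transient with itinerary $Z_0Z_1\dots$, then there are integers $k_n<n$ with $k_n\to\f$ such that $Z_{n-k_n}\dots Z_{n-1}$ is a prefix of a member of $\cB$.
\end{lemma}

\begin{proof}
By a \emph{germ} we mean a one-sided point $a+$ or $a-$. It lies in an interval if all small one-sided neighbourhoods $(a,a+\ep)$, respectively $(a-\ep,a)$, do. The \emph{ends} of $(a,b)$ are $a+$ and $b-$. A germ $e$ lying in a member of $\ZZ_t$ has an image germ $Te$. So $e$ has an itinerary, which stops if $T^je$ lies in no member of $\ZZ_t$. Let $\Gamma$ be the finite set of ends of the intervals $T(Z)$, $Z\in\ZZ_t$, and let $\cB$ be the set of their itineraries.

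We have $D_1(x)=T(Z_0)$ and $D_{n+1}(x)=T(D_n(x)\cap Z_n)$. An end of $D_n(x)\cap Z_n$ is either an end of $Z_n$, or an end of $D_n(x)$ that lies in $Z_n$. By induction, each end of $D_n(x)$ has the form $T^ke$, where $e\in\Gamma$, $0\le k<n$, and the itinerary of $e$ begins with $Z_{n-k}\dots Z_{n-1}$. Choose such a $k$ for each of the two ends, and let $k_n$ be the larger one. For a given $L$, only finitely many intervals have both ends of the form $T^ke$ with $e\in\Gamma$ and $k\le L$. As $x$ is transient, $k_n\to\f$.
\end{proof}

\section{Characterization of the bifurcation set}\label{sec:char}

Let $M$ be the set of $x\in X$ such that $\mu(x)=f(T^nx)$ for some $n\ge0$. For $I\subseteq\R$ put $M(I):=\{x\in M:\mu(x)\in I\}$.

\begin{lemma}\label{lem:char}
For every set $I\subseteq\R$ we have $\dim(\EE\cap I)=\dim M(I)$.
\end{lemma}

\begin{proof}
Let $M_0:=\{y:\mu(y)=f(y)\}$. Clearly $f(M_0)\subseteq\EE$. Conversely, let $c\in\EE$. For each $k$, some point of $K(c)\setminus K(c+1/k)$ has an iterate $y_k\in K(c)$ with $c\le f(y_k)<c+1/k$. Pass to a subsequence with $y_k\to y$. By Lemma \ref{lem:limit}, either $c\in f(M_0)$, or $c$ is a value or one-sided limit of $f$ at a point of $N$. So $\EE\setminus f(M_0)$ is countable.

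Put $A:=M_0\cap f^{-1}(I)$. Then $\dim(\EE\cap I)=\dim f(A)$ and $A\subseteq M(I)\subseteq\OO(A)$. Now apply \eqref{eq:invariance}.
\end{proof}

\section{The key ideas}\label{sec:key}

By Lemma \ref{lem:char}, a lower bound for $\EE$ amounts to finding many points in the grand orbit of $M$. The thresholds provide them. We keep $t$ fixed.

\begin{lemma}\label{lem:prefix}
Let $D\in\DD$ and $z\in D\cap K^\circ$. If $c(D)<v\le\mu(z)$, then $z\in\OO\big(M([t,v))\big)$.
\end{lemma}

\begin{proof}
Choose an inverse branch $g$ on $D$, of length $n$ say, with $\sup_{g(D)}f<v$. Put $y:=g(z)\in K^\circ$. Then $T^ny=z$ and $f(y)<v\le\mu(z)$. Hence $\mu(y)=\min_{j<n}f(T^jy)$, and this number lies in $[t,v)$.
\end{proof}

Call $x\in K^\circ$ \emph{separated} if $|P_k(T^jx)|\to0$ as $k\to\f$, for every $j\ge0$.

\begin{lemma}\label{lem:threshold}
If $x\in R_D$ is separated, then $c(D)\le\mu(x)$.
\end{lemma}

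\begin{proof}
Fix $j$. Whenever $n>j$ and $D_n(x)=D$, there is an inverse branch on $D$ with image in $P_{n-j}(T^jx)$. These cylinders shrink to $T^jx$, where $f$ is continuous. So $c(D)\le f(T^jx)$.
\end{proof}

Thus Lemma \ref{lem:prefix} applies to an iterate of every separated point of $R_D$, unless $\mu$ takes the single value $c(D)$ there. The first proposition below says that all remaining points also produce only countably many values. The second says that for expanding maps the exceptions cost no dimension.

\begin{proposition}\label{prop:general}
There is a countable set $C_t$ such that every $x\in K(t)$ with $\mu(x)\notin C_t$ belongs to $\OO\big(M([t,\mu(x)])\big)$.
\end{proposition}

\begin{proposition}\label{prop:expanding}
Suppose $T$ is expanding. Then:
\begin{enumerate}[{\rm(i)}]
\item every point of $K^\circ$ is separated, and the set of transient points has Hausdorff dimension zero;
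\item for each $D\in\DD$ we have $\dim_H R_D\le\dim_H\{z\in D\cap K^\circ:\mu(z)>c(D)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:expanding}]
Since $M([t,u))\subseteq K(t)\setminus K(u)$, Lemma \ref{lem:char} gives ``$\le$'' in \eqref{eq:main}.

By Proposition \ref{prop:expanding}(i) and Lemma \ref{lem:threshold}, $K(t)\setminus K(u)$ is covered by a set of dimension zero together with the countably many sets $R_D$ with $c(D)<u$. Fix such a $D$. If $z\in D\cap K^\circ$ and $\mu(z)>c(D)$, then Lemma \ref{lem:prefix} with $v=\min\{u,\mu(z)\}$ gives $z\in\OO(M([t,u)))$. So Proposition \ref{prop:expanding}(ii), \eqref{eq:invariance} and Lemma \ref{lem:char} yield
\[
\dim_H R_D\le\dim_H M([t,u))=\dim_H(\EE\cap[t,u)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}, assuming Proposition \ref{prop:general}]
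Let $C:=\bigcup_{t\in\mathbb Q}C_t$. If $\mu(x)\in I\setminus C$, choose a rational $t<\mu(x)$ with $[t,\mu(x)]\subseteq I$. Then $x\in\OO(M(I))$. Therefore
\[
M(I\setminus C)\subseteq\{x:\mu(x)\in I\setminus C\}\subseteq\OO(M(I)).
\]
As $C$ is countable, Lemma \ref{lem:char} and \eqref{eq:invariance} show that both outer sets have dimension $\dim(\EE\cap I)$.
\end{proof}

\section{The case of an arbitrary piecewise monotone map}\label{sec:arbitrary}

By a \emph{homterval} we mean a non-empty set of the form $\operatorname{int}\bigcap_kP_k(z)$ with $z\in K^\circ$. Distinct homtervals are disjoint open intervals, so there are countably many. Each is mapped homeomorphically into a homterval by $T$. Write $\ell(x):=\liminf_n f(T^nx)$. Then $\ell\circ T=\ell$, and $\mu(x)=\ell(x)$ for $x\notin M$.

\begin{lemma}\label{lem:homterval}
The function $\ell$ takes only countably many values on the points of a homterval $W$ that have an infinite orbit.
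\end{lemma}

\begin{proof}
Let $W_n$ be the homterval containing $T^nW$. If the $W_n$ are distinct, then $|T^nW|\to0$. Each $T^nW$ lies in one of the finitely many intervals on which $f$ is regular, and $f$ is uniformly continuous on each of these. So $\ell$ is constant on $W$.

Otherwise, after replacing $W$ by some $W_n$, there is $q\ge1$ such that $T^q$ is an increasing map of $W$ into itself. Removing the fixed points of $T^q$ from $W$ leaves countably many open intervals. In each of them, all $T^q$-orbits converge monotonically to the same endpoint. The functions $f\circ T^i$, $0\le i<q$, are bounded and monotone on $W$, so they have one-sided limits there. Hence $\ell$ is constant on each of these intervals.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Let $N'$ be the union of $N$, $\OO(f^{-1}(t))$ and the grand orbits of the endpoints in $X$ of all homtervals. This set is countable. A point of $K(t)\setminus N'$ lies in $K^\circ$, and it is separated if and only if none of its iterates lies in a homterval. For an infinite word $\be\in\cB$ put
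\[
c(\be):=\inf\Big\{\sup_{[w]}f:\ w\text{ is a non-empty finite subword of }\be\Big\}.
\]
Let $C_t$ consist of the following countably many numbers:
\begin{itemize}
\item the values of $\mu$, and the values and one-sided limits of $f$, at points of $N'$;
\item the values in Lemma \ref{lem:homterval}, for all homtervals;
\item the numbers $c(D)$ for $D\in\DD$, and the numbers $c(\be)$.
\end{itemize}

Take $x\in K(t)$ with $\mu(x)\notin C_t$. If $x\in M$ there is nothing to prove, so assume $x\notin M$. Then $x$ has an infinite orbit and $\mu(x)=\ell(x)$. By the choice of $C_t$, we have $x\notin N'$ and no iterate of $x$ lies in a homterval. So $x$ is separated.

\smallskip
\emph{Case 1: $x\in R_D$ for some $D$.} Lemma \ref{lem:threshold} and the choice of $C_t$ give $c(D)<\mu(x)$. Choose $n$ with $D_n(x)=D$, and apply Lemma \ref{lem:prefix} with $z=T^nx$ and $v=\mu(x)$.

\smallskip
\emph{Case 2: $x$ is transient.} We show that this cannot happen. Choose $j_i\to\f$ such that $f(T^{j_i}x)\to\mu(x)$ and $T^{j_i}x$ converges to a point $p$. Since $\mu(x)\notin C_t$, Lemma \ref{lem:limit} shows that $p\notin N'$, $p\in K(t)$ and $f(p)=\mu(x)$. Homtervals are open and contain no iterate of $x$, so $p$ lies in none of them. Hence $|P_L(p)|\to0$.

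Given $L$, take $j=j_i$ so large that $T^jx\in P_L(p)$ and $k_{j+L}\ge L$, with $k_n$ as in Lemma \ref{lem:transient}. That lemma gives a prefix of some $\be\in\cB$ which has length at least $L$, occurs in the itinerary of $x$, and ends with the first $L$ letters of the itinerary of $p$. One and the same $\be$, necessarily infinite, serves for infinitely many $L$. For these $L$,
\[
c(\be)\le\sup_{P_L(p)}f\longrightarrow f(p)=\mu(x).
\]
On the other hand, every subword $w$ of $\be$ occurs in the itinerary of $x$. So $[w]$ contains an iterate of $x$, and $c(\be)\ge\mu(x)$. Thus $\mu(x)=c(\be)\in C_t$, a contradiction.
\end{proof}

\section{The case of an expanding map}\label{sec:expanding}

We use twice the Hausdorff--Cantelli lemma: if $\sum_i|J_i|^s<\f$, then the set of points lying in infinitely many of the intervals $J_i$ has Hausdorff dimension at most $s$.

\begin{proof}[Proof of Proposition \ref{prop:expanding}]
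(i) Put $A:=|X|/\kappa$. By (E1), the cylinder of a word of length $n$ has diameter at most $A\lambda^{-n}$. So all points of $K^\circ$ are separated.

Fix $s>0$, and choose $L\geq1$ with $\theta:=\#\cB\sum_{k\ge L}\lambda^{-sk}<1$. For each transient point there is $n_0$ such that $k_n\ge L$ for all $n\ge n_0$. By countable stability, we may restrict to the transient points with a given $n_0$ and a given first $n_0$ letters.

For $n\ge n_0$, apply Lemma \ref{lem:transient} repeatedly, starting from the right-hand end. This gives
\[
Z_0\dots Z_{n-1}=w_0w_1\dots w_r,
\]
where $w_0$ has length less than $n_0$, and each of $w_1,\dots,w_r$ is a prefix of length at least $L$ of a member of $\cB$. There are at most $n_0$ choices for $w_0$. So the sum of $|[w_0\dots w_r]|^s$ over all such words is at most $n_0A^s\sum_r\theta^r<\f$. Each point under consideration lies in infinitely many of these cylinders. As $s$ was arbitrary, (i) follows.

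\medskip
(ii) We may assume $\dim_H R_D>0$. Fix $0<s<s'<\dim_H R_D$. Let $G_n$ be the set of inverse branches $g$ on $D$ of length $n$ with $g(D)\subseteq D$.

\smallskip
\emph{Step 1: the sets $G_n$ are large.} By \eqref{eq:diagram}, each point of $R_D$ has an iterate that lies in $\bigcup_{g\in G_n}g(D)$ for infinitely many $n$. Together with \eqref{eq:invariance}, this forces $\sum_n\sum_{g\in G_n}|g(D)|^{s'}=\f$. So the inner sum is at least $n^{-2}$ for infinitely many $n$.

Put $\rho(g):=\inf_D|g'|$. By (E2), uniformly in $g\in G_n$,
\[
\log\frac{\sup_D|g'|}{\rho(g)}\le\sum_{k=0}^{n-1}\omega(A\lambda^{-k})=o(n).
\]
Hence $\rho(g)\ge e^{-o(n)}|g(D)|$. Since $|g(D)|\le A\lambda^{-n}$, we get
\begin{equation}\label{eq:large}
\sum_{g\in G_n}\rho(g)^s\ge e^{-o(n)}\lambda^{(s'-s)n}\qquad\text{for infinitely many }n.
\end{equation}

\smallskip
\emph{Step 2: discarding a few branches.} Let $F$ be the finite set $K^\circ\cap f^{-1}(c(D))$. Discard from $G_n$ the branches whose image shares an endpoint with $D$. Also discard those whose word is $Z_i\dots Z_{i+n-1}$, where $0\le i<n$ and $Z_0Z_1\dots$ is the itinerary of a point of $F$. At most $2+n\#F$ branches are discarded.

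For large $n$, (E1) gives $\sup_D|g'|<1$ for all $g\in G_n$. By \eqref{eq:large} we can therefore fix such an $n$ and a finite set $G$ of remaining branches with $\sum_{g\in G}\rho(g)^s>1$.

Let $V$ be the closed convex hull of $\bigcup_{g\in G}g(D)$. It is a compact subinterval of $D$. The maps $g\in G$ are contractions of $V$ with disjoint images, and $|g(x)-g(y)|\ge\rho(g)|x-y|$. By \cite[Proposition 9.7]{F}, the dimension of their attractor $\Lambda$ is at least the solution $d$ of $\sum_{g\in G}\rho(g)^d=1$. So $\dim_H\Lambda\ge s$.

\smallskip
\emph{Step 3: $\mu>c(D)$ on $\Lambda$.} The set $\Lambda':=\bigcup_{j<n}T^j\Lambda$ is compact, forward invariant and contained in $K^\circ$. Let $p\in\Lambda'$. For some $j<n$ and $g_1,g_2,\ldots\in G$, the point $p$ lies in the image of every inverse branch $T^j\circ g_1\circ\dots\circ g_r$ on $D$. These images shrink to $p$, so $f(p)\ge c(D)$.

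The itinerary of $p$ contains the word of a member of $G$ starting at some position $i<n$. Hence $p\notin F$, and $f(p)>c(D)$. By compactness, $\min_{\Lambda'}f>c(D)$. Thus $\Lambda\subseteq\{z\in D\cap K^\circ:\mu(z)>c(D)\}$. Letting $s\nearrow\dim_H R_D$ proves (ii).
\end{proof}

\section{Dimension in extended $\beta$-Lyndon intervals}\label{sec:EBLI}

Now let $T=T_\beta$ and $f(x)=x$, and write $\pi:=\pi_\beta$. Every point of $K_\beta(t)\setminus K_\beta(u)$ has an iterate in its subset $K_\beta(t)\cap[0,u)$. So Theorem \ref{thm:main} gives
\begin{equation}\label{eq:delta}
\delta(t,u):=\dim_H\big(\EE_\beta\cap[t,u)\big)=\dim_H\big(K_\beta(t)\cap[0,u)\big).
\end{equation}

We recall some facts from \cite{P}. The map $t\mapsto b(t,\beta)$ is an increasing bijection from $[0,1)$ onto the set of sequences all of whose shifts are $\prec\al$. This set exhausts $\Sigma_\beta:=\Kt_\beta(0)$ up to a countable set, so $\pi(\Kt_\beta(t))$ and $K_\beta(t)$ differ by a countable set. The map $\pi$ is non-decreasing on $\Sigma_\beta$. Also, $\pi(\x)\le t<1$ implies $\x\lle b(t,\beta)$.

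For every non-empty subshift $\cS\subseteq\Sigma_\beta$, with topological entropy $h(\cS)$, we have
\begin{equation}\label{eq:entropy}
\dim_H\pi(\cS)=h(\cS)/\log\beta.
\end{equation}
Indeed, $\cS$ has dimension $h(\cS)/\log 2$ in the standard metric with ratio $1/2$ \cite[Proposition III.1]{Fu}, and $\pi$ multiplies the dimension of subsets of $\Sigma_\beta$ by $\log2/\log\beta$ \cite[Theorem 1.1]{Li}.

We shall often use the following remark.
\begin{equation}\label{eq:sandwich}
\text{For $0\le i<k$, the map $\si^i$ is strictly increasing on sequences with given first $k-1$ digits.}
\end{equation}

\subsection{Locating the interval}

\begin{lemma}\label{lem:locate}
Let $0\le t<u\le1$, and suppose $\delta(t,u)<\dim_H K_\beta(t)$. Then there is an EBLI $I_\w\supseteq[t,u]$ such that $\delta(t,r_\w)=\delta(t,u)$.
\end{lemma}

\begin{proof}
Put $\XX:=\Kt_\beta(t)$, $\bc:=b(t,\beta)$ and $d:=\delta(t,u)$. Let $\YY$ be the set of $\y\in\XX$ such that every neighbourhood of $\y$ in $\XX$ projects under $\pi$ to a set of dimension greater than $d$. Then $\YY$ is closed and $\si(\YY)\subseteq\YY$. By countable stability,
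\begin{equation}\label{eq:outside}
\dim_H\pi(\XX\setminus\YY)\le d.
\end{equation}
So $\YY$ is non-empty and has no isolated points. Since strict inequalities persist under small perturbations, we also have, for any word $\bu$,
\begin{equation}\label{eq:backward}
\y\in\YY\ \text{ and }\ \bc\prec\si^i(\bu\y)\prec\al\ \text{ for }0\le i<|\bu|\quad\Longrightarrow\quad\bu\y\in\YY.
\end{equation}

Let $\bp:=\min\YY$ and $\bq:=\max\YY$. They are limits of other points of $\YY$, from above and from below respectively. Hence
\begin{equation}\label{eq:pq}
\bp\lle\si^i(\bp)\prec\bq\quad\text{and}\quad\bp\prec\si^i(\bq)\lle\bq\qquad\forall i\ge0.
\end{equation}
By \eqref{eq:delta}, $\pi(\bp)\ge u$, and so $\bp\succ\bc$.

\smallskip
\emph{Step 1: $\bp=\w^\f$ for a $\beta$-Lyndon word $\w$.} Let $n\ge1$ be least with $p_1\dots p_n\bp\succ\bc$, and put $\w:=p_1\dots p_n$. For $0<i<n$ we have $p_{i+1}\dots p_n\lge p_1\dots p_{n-i}$. If equality held, the minimality of $n$ would give $p_{i+1}\dots p_n\bp\lle\bc\prec\bp$, and then $\w\bp\prec p_1\dots p_i\bp\lle\bc$, which is false. So all these inequalities are strict, and $\si^i(\w\bp)\succ\bc$ for $0\le i<n$.

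Suppose $\si^n(\bp)\succ\bp$. Then $\si^i(\w\bp)\prec\si^i(\bp)\prec\al$ for $0\le i<n$. By \eqref{eq:backward}, $\w\bp$ is an element of $\YY$ smaller than $\bp$, which is impossible. Thus $\bp=\w^\f$. As $\bp\succ\bc$, we have $\w\ne0$, and $\w$ is $\beta$-Lyndon by \eqref{eq:pq}.

\smallskip
\emph{Step 2: $\pi(\w^-\bq)\le t$.} Put $\x:=\w^-\bq$. For $0\le i<n$ we have $\si^i(\x)\prec\si^i(\bp)\prec\al$, so $\x\in\Sigma_\beta$. For $0<i<n$ we have $w_{i+1}\dots w_n^-\lge w_1\dots w_{n-i}$ and $\bq\succ\si^{n-i}(\bp)$, so $\si^i(\x)\succ\bp\succ\bc$. Since $\x\prec\bp$, it is not in $\YY$. So \eqref{eq:backward} forces $\x\lle\bc$, and $\pi(\x)\le t$.

\smallskip
\emph{Step 3: $\pi(\w^-\bq)=l_\w$.} If $\bq=\al$, then \eqref{eq:pq} shows that $\w$ is of type (a), and $\pi(\w^-\al)=\pi(\w0^\f)=l_\w$.

Otherwise, let $m$ be the first index with $q_m<\al_m$, and put $\bv:=q_1\dots q_m$. No sequence $\x$ satisfies both $\bq\prec\x\prec\al$ and $\si^m(\x)\in\YY$, since it would belong to $\YY$ by \eqref{eq:sandwich} and \eqref{eq:backward}. Now $\bq\lle\bv\bq\prec\al$, so $\bq=\bv\bq$, that is, $\bq=\bv^\f$. Also $\bq\prec\bv^+\bp$, so $\al\lle\bv^+\bp$. Hence $\bv^+=\al_1\dots\al_m$ and $\si^m(\al)\lle\w^\f$. For $i<m$ we have $\si^i(\al)\succ\si^i(\bq)\succ\w^\f$. So $m$ and $\bv$ are exactly as in (b), and $\pi(\w^-\bq)=l_\w$.

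\smallskip
We have shown that $l_\w\le t<u\le r_\w$. Since $\pi(\YY)\subseteq[r_\w,1]$, it follows from \eqref{eq:delta} and \eqref{eq:outside} that $\delta(t,r_\w)\le d$. The reverse inequality is trivial.
\end{proof}

\subsection{The kneading determinant}
In this subsection $\XX:=\Kt_\beta(t)$ is non-empty, with minimum $\ba$ and maximum $\bb$. Put $\Theta(\x):=\sum_{k\ge1}x_kz^k$, so that $\Delta_t=1+\Theta(\ba)-\Theta(\bb)$.

\begin{lemma}\label{lem:max}
If $\si^j(\al)\lge\ba$ for all $j\ge1$, then $\bb=\al$. Otherwise $\bb=(\al_1\dots\al_j^-)^\f$, where $j$ is least with $\si^j(\al)\prec\ba$.
\end{lemma}

\begin{proof}
In the first case $\al\in\XX$. In the second case $\bb$ cannot begin with $\al_1\dots\al_j$, so the first index $k$ with $b_k<\al_k$ is at most $j$. By \eqref{eq:sandwich}, any $\x$ with $\bb\lle\x\lle\al$ and $\si^k(\x)\in\XX$ lies in $\XX$, and so equals $\bb$. If $k<j$, the sequence $\x=\al_1\dots\al_k\ba$ contradicts this. So $k=j$, and $\x=\al_1\dots\al_j^-\bb$ gives the result.
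\end{proof}

The next lemma adapts a counting identity of Milnor and Thurston \cite{MT}.

\begin{lemma}\label{lem:count}
Let $\bp\in\XX$. Let $N_k$ be the number of prefixes of length $k$ of sequences in $\{\x\in\XX:\x\lle\bp\}$, with $N_0=1$. Then, as formal power series,
\[
\Theta(\bp)-\Theta(\ba)=\Delta_t(z)\sum_{k\ge1}(N_k-N_{k-1})z^k.
\]
\end{lemma}

\begin{proof}
Fix $n$. Divide $\{\x\in\XX:\x\lle\bp\}$ into $N_n$ compact classes according to the first $n$ digits, and list them in increasing order. Let $\x$ be the maximum of one class and $\y$ the minimum of the next. Suppose they first differ at position $k\le n$, and put $\bu:=x_1\dots x_k$. Then
\[
\x\lle\bu\bb\prec\bu^+\ba\lle\y .
\]
Both middle sequences lie in $\XX$ by \eqref{eq:sandwich}. So $\x=\bu\bb$ and $\y=\bu^+\ba$, and $\Theta(\y)-\Theta(\x)=z^k\Delta_t(z)$.

Exactly $N_k-1$ of these pairs first differ at a position $\le k$, so exactly $N_k-N_{k-1}$ first differ at position $k$. On each class $\Theta$ is constant modulo $z^{n+1}$. Summing the increments gives the identity modulo $z^{n+1}$, and $n$ was arbitrary.
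\end{proof}

\begin{proposition}\label{prop:eta}
Let $I_\w$ be an EBLI. Then
\begin{equation}\label{eq:eta}
\dim_H\big(K_\beta(t)\cap[0,r_\w)\big)=\eta_\w(t)\qquad\forall\,t\in I_\w.
\end{equation}
The function $\eta_\w$ is left-continuous on $(l_\w,r_\w]$, and $\sup_{I_\w}\eta_\w\to0$ as $|\w|\to\f$.
\end{proposition}

\begin{proof}
Suppose $\w$ is of type (a). Every sequence $\prec\w^\f$ has a shift $\prec\w0^\f\lle b(t,\beta)$. So the set in \eqref{eq:eta} is empty, and there is nothing more to prove.

Now let $\w$ be of type (b), and put $n:=|\w|$, $\bp:=\w^\f$ and $\bq:=\bv^\f$. For $t\in I_\w$ we have $\bp\in\XX$. Define
\[
\cL_t:=\{\x\in\XX:\x\lle\bp\},\qquad\cH_t:=\{\x\in\XX:\x\lge\bq\}.
\]
Every $\x\in\XX$ satisfies $\w^-\bq\lle\x\lle\al\lle\bv^+\bp$. Hence
\begin{equation}\label{eq:blocks}
\cL_t\subseteq\w\cL_t\cup\w^-\cH_t,\qquad\cH_t\subseteq\bv\cH_t\cup\bv^+\cL_t.
\end{equation}

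\smallskip
\emph{Step 1: dimension as a growth rate.} By \eqref{eq:blocks}, $\cS_t:=\bigcup_{0\le i<m+n}\si^i(\cL_t\cup\cH_t)$ is a subshift, and
\[
\cH_t\subseteq\{\bq\}\cup\bigcup_{j\ge0}\bv^j\bv^+\cL_t .
\]
So $\pi(\cS_t)$ and $\pi(\cL_t)$ have the same dimension. With $N_k$ as in Lemma \ref{lem:count}, the sequences in $\cH_t$ have at most $1+kN_k$ prefixes of length $k$. It follows that $h(\cS_t)=\limsup_k k^{-1}\log N_k$. By \eqref{eq:entropy}, the left side of \eqref{eq:eta} equals $h(\cS_t)/\log\beta$.

\smallskip
\emph{Step 2: factorization.} Clearly $\ba\in\cL_t$. Also $\bb\in\cH_t$ by Lemma \ref{lem:max}, because $\ba\lle\bp$ forces $j\ge m$ there. So \eqref{eq:blocks} splits $\ba$ and $\bb$ into blocks $\w,\w^-,\bv,\bv^+$, where the blocks $\w^-$ and $\bv^+$ occur alternately. Let $i_1<i_2<\dots$ be the positions at which these two blocks end in $\ba$, and let $j_1<j_2<\dots$ be those in $\bb$. Either list may be finite or empty. Put
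\[
U(z):=z^{i_1}-z^{i_2}+z^{i_3}-\cdots,\qquad V(z):=z^{j_1}-z^{j_2}+z^{j_3}-\cdots .
\]
With $P:=\Theta(\bp)$ and $Q:=\Theta(\bq)$ we have $\Delta_\w=1+P-Q$, and for any sequence $\y$,
\begin{align*}
\Theta(\w\y)-P&=z^n(\Theta(\y)-P), & \Theta(\w^-\y)-P&=z^n(\Theta(\y)-Q-\Delta_\w),\\
\Theta(\bv\y)-Q&=z^m(\Theta(\y)-Q), & \Theta(\bv^+\y)-Q&=z^m(\Theta(\y)-P+\Delta_\w).
\end{align*}
Iterating gives $P-\Theta(\ba)=\Delta_\w U$ and $\Theta(\bb)-Q=\Delta_\w V$. Together with Lemma \ref{lem:count}, this yields
\begin{equation}\label{eq:factor}
\frac{\Delta_t}{\Delta_\w}=1-U-V,\qquad\sum_{k\ge1}(N_k-N_{k-1})z^k=\frac{U}{1-U-V}.
\end{equation}

\smallskip
\emph{Step 3: the smallest zero.} For $0<z<1$ the alternating sums satisfy
\begin{equation}\label{eq:UV}
0\le U(z)\le z^n,\qquad 0\le V(z)\le z^m.
\end{equation}
If $\ba=\bp$, then $U=0$ and both sides of \eqref{eq:eta} vanish. Otherwise $U>0$ on $(0,1)$. So $U/(1-U-V)$ is meromorphic in the unit disc, and its poles in $(0,1)$ are exactly the zeros of $1-U-V$.

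Let $\rho$ be the radius of convergence of the second series in \eqref{eq:factor}. By Step 1, $\min\{\rho,1\}=e^{-h(\cS_t)}$. The coefficients are non-negative, so by Pringsheim's theorem $\min\{\rho,1\}$ is the smallest pole in $(0,1)$, or $1$ if there is none. This proves \eqref{eq:eta}.

By \eqref{eq:UV}, any zero of $1-U-V$ in $(0,1)$ satisfies $z^n+z\ge1$. Hence $\sup\eta_\w\to0$ as $n\to\f$.

\smallskip
\emph{Step 4: left continuity.} Let $t\in(l_\w,r_\w]$. As $t'\nearrow t$, the subshifts $\cS_{t'}$ decrease to a subshift $\cS_-\supseteq\cS_t$. For each $k$, compactness shows that $\cS_{t'}$ and $\cS_-$ have the same words of length $k$ when $t'$ is close to $t$. Entropy is an infimum over $k$, so $h(\cS_{t'})\to h(\cS_-)$.

A greedy expansion that lies in $\Kt_\beta(t')$ for all $t'<t$ lies in $\Kt_\beta(t)$. So $\bigcap_{t'<t}(\cL_{t'}\cup\cH_{t'})$ exceeds $\cL_t\cup\cH_t$ by a countable set. By compactness, $\cS_-\setminus\cS_t$ is then countable too. Now \eqref{eq:entropy} gives $\eta_\w(t')\to\eta_\w(t)$.
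\end{proof}

The argument of Step 4, with $\Kt_\beta(t)$ in place of $\cS_t$, also gives the known left continuity of $t\mapsto\dim_H K_\beta(t)$.

\section{Proofs of the other main results}\label{sec:other}

\begin{proof}[Proof of Theorem \ref{thm:beta}]
Part (i) is immediate from \eqref{eq:delta} and Lemma \ref{lem:locate}.

For (ii), note that $|I_\w|\le2\beta^{-|\w|}$, so finitely many EBLIs contain $[t,u]$. For each of them, \eqref{eq:delta} and \eqref{eq:eta} give
\begin{equation}\label{eq:chain}
\delta(t,u)\le\delta(t,r_\w)=\eta_\w(t)\le\dim_H K_\beta(t).
\end{equation}
Let $r_\w$ be the smallest right endpoint. If $\delta(t,u)=\dim_H K_\beta(t)$, we are done. Otherwise Lemma \ref{lem:locate} gives $I_{\w'}\supseteq[t,u]$ with $\delta(t,u)=\delta(t,r_{\w'})\ge\delta(t,r_\w)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
By Theorem \ref{thm:beta} and \eqref{eq:chain}, for $t'<u$,
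\[
\delta(t',u)=\min\big(\{\dim_H K_\beta(t')\}\cup\{\eta_\w(t'):[t',u]\subseteq I_\w\}\big).
\]
For the right limit, put $t'=t$ and take the infimum over $u>t$. For the left limit, put $u=t$ and take the infimum over $t'<t$, using that $\eta_\w$ and $\dim_H K_\beta(\cdot)$ are non-increasing and left-continuous. The last assertion follows from the last assertion of Proposition \ref{prop:eta}.
\end{proof}

\begin{example}\label{ex:two-sides}
As in \cite[Example 10.1]{AK}, suppose $\al$ begins with $1110101100$, and let $\w=01011$. Then $m=3$ and $\bv=110$. Take $t=l_\w$, so that $\ba=b(t,\beta)=01010(110)^\f$. Lemma \ref{lem:max} gives $\bb=(11101010)^\f=(\bv^+\w^-)^\f$. Thus $U=z^5$, $V=(z^3-z^8)/(1-z^8)$, and
\[
\frac{\Delta_t}{\Delta_\w}=\frac{(1-z^5)(1-z^3-z^8)}{1-z^8},\qquad
\Delta_\w=\frac{(1-z)(1-z^3-z^5)}{(1-z^3)(1-z^5)}.
\]
Any other EBLI containing $t$ would be generated by a word $\bu$ such that $\bu^-$ is a prefix of $\ba$. The candidates are $011$ and $01010(110)^k111$, $k\geq 0$, and all of them give left endpoints greater than $t$.

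So the right local dimension of $\EE_\beta$ at $t$ is the solution $d$ of $\beta^{-3d}+\beta^{-8d}=1$. The left local dimension is $\dim_H K_\beta(t)=s(\Delta_t)$, which is the larger number solving $\beta^{-3d}+\beta^{-5d}=1$.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:neutral}]
We use the usual acceleration near neutral points (cf.\ \cite{Z}). Refine $\ZZ$ so that $f$ is regular on each $Z$ and the neutral points are endpoints. Suppose $p$ is a neutral left endpoint of $Z$; right endpoints are treated symmetrically. Choose $q_0\in Z$ close to $p$, and let $q_k\in Z$ be the preimage of $q_{k-1}$. Then $q_k\searrow p$. Define $\widehat T:=T^k$ on $(q_{k+1},q_k]$ for $k\ge1$. Do this at every neutral endpoint, and put $\widehat T:=T$ elsewhere.

The new branches near $p$ all have image $(q_1,q_0)$, so $\widehat T$ is piecewise monotone. Their last step is taken from $[q_2,q_1]$, so $\inf|\widehat T'|>1$.

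To check (E2), let $g:=(T|_Z)^{-1}$, and let $\nu$ be the total variation measure of $\log T'$ on $Z$. The intervals $g^k((q_1,q_0))$ are disjoint, so $\widehat\nu(B):=\sum_{k\ge1}\nu(g^kB)$ is a finite measure on $(q_1,q_0)$ without atoms. For $x<y$ in the same new branch,
\[
\big|\log\widehat T'(x)-\log\widehat T'(y)\big|\le\widehat\nu\big([\widehat Tx,\widehat Ty]\big),
\]
which tends to $0$ uniformly with $|\widehat Tx-\widehat Ty|$. The finitely many other branches are $C^1$ up to their endpoints. So $\widehat T$ is expanding.

For $x\in(q_{k+1},q_k]$, the points $x,Tx,\dots,T^kx$ increase inside $Z$, where $f$ is monotone. So the minimum of $f$ over them is taken at $x$ or at $\widehat Tx$. Hence $T$ and $\widehat T$ have the same function $\mu$, and therefore the same sets $K(t)$ and $\EE$. Apply Theorem \ref{thm:main} to $\widehat T$.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:examples}

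In each example below $X=[0,1)$, and \eqref{eq:main} fails for $t=0$, $u=\f$.

\begin{example}[No expansion]
Let $T$ be an irrational rotation and $f(x)=x$. Then $\mu\equiv0$, so $\EE=\{0\}$, whereas $K(0)=X$.
\end{example}

\begin{example}[Infinitely many images]
Let $T(0)=0$. For $k\ge0$, let $T$ map each quarter of $[2^{-k-1},2^{-k})$ affinely onto $[2^{-k-2},2^{-k-1})$, with slope $2$. All orbits tend to $0$, so for $f(x)=x$ we again have $\mu\equiv0$.
\end{example}

\begin{example}[Holes with infinitely many components]
Let $T=T_2$. There are minimal binary subshifts of positive entropy \cite{G}, so $T$ has a compact minimal set $Y\subset(0,1)$ with $\dim_H Y>0$. The function $f(x):=-\operatorname{dist}(x,Y)$ is Lipschitz and has slope $\pm1$ on countably many intervals of full total length. Here $K(0)=Y$ and $\EE\cap[0,\f)=\{0\}$.
\end{example}

\begin{example}[Bi-Lipschitz branches]
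Given $\ep>0$, we construct a map with two full increasing branches, whose difference quotients lie in $[2e^{-\ep},2e^{\ep}]$, such that $\dim_H\EE<1$ for $f(x)=x$.

Let $\tau_k(x):=\inf\{n\ge0:T_2^nx<2^{-k}\}$. This function is Lebesgue integrable, so we can choose integers $L_k$ with
\[
\sum_{k\ge1}\sum_{j\ge0}\operatorname{Leb}\{\tau_k>L_k+j\}<\f.
\]
By the Borel--Cantelli lemma,
\[
\psi(x):=\max\Big\{0,\ \sup_{k\ge1,\,j\ge0}\big(\tau_k(T_2^jx)-L_k-j\big)\Big\}
\]
is finite almost everywhere. Since $\tau_k\le\tau_k\circ T_2+1$, we have $|\psi\circ T_2-\psi|\le1$ almost everywhere. Let $\Phi(x):=c\int_0^xe^{-\ep\psi}$, with $c$ chosen so that $\Phi(1)=1$, and put $T:=\Phi\circ T_2\circ\Phi^{-1}$. For $x<y$ in the same branch of $T_2$,
\[
\Phi(T_2y)-\Phi(T_2x)=2c\int_x^ye^{-\ep\psi\circ T_2}.
\]
This gives the stated bounds on the difference quotients.

Let $t>0$, and choose $k$ with $\Phi(2^{-k})\le t$. If a dyadic interval $J$ of length $2^{-n}$ meets $\Phi^{-1}(K(t))$, then $\tau_k>n-k$ on $J$. Hence $|\Phi(J)|\le c\,e^{\ep(k+L_k)}(2e^\ep)^{-n}$. There are at most $2^n$ such intervals, so
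\[
\dim_H K(t)\le\frac{\log2}{\log2+\ep}\qquad\forall\,t>0.
\]
By Lemma \ref{lem:char} and countable stability, $\dim_H\EE$ obeys the same bound, while $\dim_H K(0)=1$. Thus $C^1$ cannot be weakened to bi-Lipschitz in Theorem \ref{thm:main}. The set $C$ in Theorem \ref{thm:general} cannot be omitted even when every branch expands distances uniformly.
\end{example}

\end{document}
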